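\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\asr}{asr}
\DeclareMathOperator{\sr}{sr}

\begin{document}

\title[4-manifolds with Baumslag-Solitar $\pi_1$]{Cancellation for 4-manifolds with solvable Baumslag-Solitar fundamental group}
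\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K40; Secondary 19B10, 16S34, 57R67}

\begin{abstract}
We classify up to homeomorphism, by numerical invariants, the closed oriented 4-manifolds whose fundamental group is a non-polycyclic solvable Baumslag-Solitar group and whose Euler characteristic and signature satisfy $\chi-|\sigma|\geq 8$. For these groups, three copies of $S^2\times S^2$ suffice for cancellation. The main ingredient is that their integral group rings, which are not Noetherian, have absolute stable rank exactly three. We also determine the least rank of an equivariant intersection form with non-trivial Arf invariant, which was left open by Hambleton-Kreck-Teichner.
\end{abstract}

\maketitle

\section{Introduction.}

A closed oriented 4-manifold with infinite cyclic fundamental group is determined up to homeomorphism by its equivariant intersection form and its Kirby-Siebenmann invariant \cite{FQ, SW}. Hambleton-Teichner \cite{HT} deduced from Bass's cancellation theorem \cite{Bass2} that this form is extended from the integers once $b_2-|\sigma|\geq 6$, so that numerical invariants suffice in that range. Hambleton-Kreck-Teichner \cite{HKT} proved the analogue of the first result for the solvable Baumslag-Solitar groups
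\[B(n)=\langle x,t\mid txt^{-1}=x^n\rangle.\]
They point out that the classification of the forms that occur is a difficult algebraic problem, and that even the least rank of a form with non-trivial Arf invariant is unknown \cite[Remark 1.1]{HKT}.

For $|n|\geq 2$, the group $B(n)$ is not polycyclic and its group ring is not Noetherian. It is therefore not covered by the cancellation theorem of Khan \cite{Khan} for virtually abelian groups, nor by that of Crowley-Sixt \cite{CS}, which requires $h+3$ copies of $S^2\times S^2$ for an infinite polycyclic-by-finite group of Hirsch length $h$.

The purpose of this paper is to show that these groups, which have Hirsch length two, cancel in the range that Bass's theorem gives for the infinite cyclic group. The type and the Arf invariant that appear in our first result are recalled in Section \ref{Section Preliminaries}.

\begin{thm}\label{Theorem Main}
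Let $|n|\geq 2$. There are closed oriented 4-manifolds $Y_0$ and, if $n$ is odd, $Y_0', Y_1, Y_1'$, with fundamental group $B(n)$ and $\chi(Y_i)=\chi(Y_i')=2i$, for which the following holds. Let $X$ be a closed oriented 4-manifold with $\pi_1(X)\cong B(n)$ and
\[\chi(X)-|\sigma(X)|\geq 8.\]
\begin{enumerate}
\item $X$ is homeomorphic to the connected sum of one of these 4-manifolds and a simply connected 4-manifold.
\item The homeomorphism class of $X$ is determined by its Euler characteristic, signature, type, Kirby-Siebenmann invariant and Arf invariant.
\item The reduced intersection form of $X$ is extended from the integers if and only if $\Arf(X)=0$. This is always the case if $n$ is even or the universal cover of $X$ is non-spin.
\end{enumerate}
Moreover, if $\Arf(X)=0$, then $\chi(X)-|\sigma(X)|\geq 6$ suffices, except possibly when $X$ has type (I) and $\chi(X)=6$.
\end{thm}

Theorem \ref{Theorem Main} rests on the exact value of the stable rank and of the absolute stable rank of the group ring.

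\begin{thm}\label{Theorem Rank}
Let $|n|\geq 2$.
\begin{enumerate}
\item $\sr(\Z[B(n)])=\asr(\Z[B(n)])=3$. In particular, finitely generated stably free $\Z[B(n)]$-modules of rank at least three are free.
\item Let $X$ and $X'$ be stably homeomorphic closed oriented 4-manifolds with fundamental group $B(n)$ and equal Euler characteristic. If $X$ has $\#_3(S^2\times S^2)$ as a connected summand, then $X$ and $X'$ are homeomorphic.
\end{enumerate}
\end{thm}

\begin{remark}
The reduced intersection form of $Y_1$ has rank two and non-trivial Arf invariant. There is no even non-singular form of rank one. Hence the least rank asked for in \cite[Remark 1.1]{HKT} is two for every odd $n$ with $|n|\geq 3$.
\end{remark}

\begin{remark}
Some hypothesis is needed in Theorem \ref{Theorem Main}, since Friedl-Hambleton-Melvin-Teichner \cite[Section 6]{FHMT} give forms over $\Z[B(n)]$ that are not extended from the integers. The value three in the first item of Theorem \ref{Theorem Rank} is sharp. We do not claim that the topological ranges are, and the classification below them is not settled here.
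\end{remark}

\begin{remark}
Theorem \ref{Theorem Main} identifies exotic smooth structures without any computation in the universal cover. For instance, Yazinski \cite{Yazinski} constructs a symplectic 4-manifold with fundamental group $B(n)$, $\chi=22$ and $\sigma=-2$. It has type (I) because $\sigma$ is not divisible by eight, so it is homeomorphic to $Y_0\cs 10\CP^2\cs 12\overline{\CP}{}^2$. The two are not diffeomorphic by a result of Taubes \cite{Taubes}.
\end{remark}

The paper is organized as follows. Section \ref{Section Preliminaries} collects the classification results and the algebraic notions that we use. Modules over the group algebra of $B(n)$ over a prime field are studied in Section \ref{Section Fields}. The key step is Proposition \ref{Proposition Contraction}, where the dynamics of the $n$-th power map takes the place of the chain conditions in Stafford's work on Noetherian rings \cite{Stafford}. The absolute stable rank is computed in Section \ref{Section Rank}, and it is applied to hermitian forms in Section \ref{Section Forms}. The 4-manifold $Y_1$ is built in Section \ref{Section Arf}. Theorems \ref{Theorem Main} and \ref{Theorem Rank} are proven in Section \ref{Section Proof}.

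Throughout, $|n|\geq 2$, $G=B(n)$ and $R=\Z[G]$. Manifolds are topological, connected and oriented, and homeomorphisms between 4-manifolds preserve orientations. ``Almost all'' means all but finitely many.

\section{Preliminary results and tools.}\label{Section Preliminaries}

\subsection{The reduced intersection form}
Let $X$ be a closed 4-manifold with fundamental group $G$. Its reduced intersection form $\lambda_X$ is the hermitian form that the equivariant intersection form induces on the quotient of $\pi_2(X)$ by its radical. It is extended from the integers if it is isometric to $Q\otimes_\Z R$ for a unimodular form $Q$ over $\Z$. One says that $X$ has type (I) if $w_2(\widetilde X)\neq 0$, type (II) if $w_2(X)=0$, and type (III) otherwise. The form $\lambda_X$ is odd precisely in type (I). Isometries between the forms of two 4-manifolds may cover any isomorphism of their fundamental groups.

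\begin{theorem}[Hambleton-Kreck-Teichner {\cite[Theorems A and B, Remark 1.4]{HKT}}]\label{Theorem HKT}
The form $\lambda_X$ is non-singular and is defined on a finitely generated stably free module. Two closed 4-manifolds with fundamental group $G$, isometric reduced forms, and the same type and Kirby-Siebenmann invariant are homeomorphic. Every even non-singular form on a finitely generated stably free module is realized by exactly one 4-manifold of type (II). It is realized by exactly one of type (III) if $n$ is odd, and by none if $n$ is even.
\end{theorem}

The signature of $\lambda_X\otimes_R\Z$ is $\sigma(X)$ \cite[Section 1]{HKT}. The presentation complex of $G$ is aspherical, and we take it as a model of $BG$. Let $Y_0$ be the boundary of its spin 5-dimensional thickening. It satisfies $\chi(Y_0)=0$ and $\lambda_{Y_0}=0$ \cite[Section 3]{HKT}.

\subsection{Stable classification and the Arf invariant}
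Two 4-manifolds are stably homeomorphic if they become homeomorphic after taking connected sums with copies of $S^2\times S^2$. By Kreck \cite[Theorem C]{Kreck}, two closed 4-manifolds of type (I), respectively (II), with fundamental group $G$ are stably homeomorphic if they represent the same element of
\[\Omega_4^{STop}(BG)\cong\Z\oplus\Z/2,\quad\text{respectively}\quad \Omega_4^{TopSpin}(BG)\cong \Z\oplus H_2(G;\Z/2).\]
These isomorphisms come from the Atiyah-Hirzebruch spectral sequence. The first is given by $(\sigma,\KS)$. The second is given by $(\sigma/8,\Arf)$, where $\Arf(X)$ is the Arf invariant of the spin surface obtained as the transverse preimage of a point of the 2-cell of $BG$. The group $H_2(G;\Z/2)$ is $\Z/2$ if $n$ is odd and is trivial otherwise.

Every spin structure on $Y_0$ and every map $Y_0\to BG$ extend over the thickening. Hence a spin 4-manifold $X$ has $\Arf(X)=0$ if and only if it is stably homeomorphic to $Y_0\cs P$ with $P$ simply connected. In particular, $\Arf(X)$ does not depend on any choices. If $X$ has type (III), we define $\Arf(X)$ to be the Arf invariant of the 4-manifold of type (II) with the same reduced form. If $X$ has type (I), we set $\Arf(X)=0$.

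For every $X$, the sum $X\cs\CP^2$ is stably homeomorphic to some $Y_0\cs P$. It follows that the rank of $\lambda_X$ is $\chi(X)$.

\subsection{Absolute stable rank}
A tuple of elements of a ring is unimodular if it generates the unit left ideal.

\begin{definition}[Magurn-van der Kallen-Vaserstein \cite{MKV}]
A ring has absolute stable rank $\asr\leq d$ if, for all $a_1,\dots,a_{d+1}$, there are $\tau_1,\dots,\tau_d$ such that every maximal left ideal containing the elements $a_i+\tau_ia_{d+1}$, $1\le i\leq d$, contains $a_{d+1}$. It has stable rank $\sr\leq d$ if this holds for all unimodular tuples.
\end{definition}

The following is a standard consequence of a result of Bass.

\begin{lemma}\label{Lemma Bass}
Let $\Gamma$ be a finite dimensional algebra over a field $F$, and let $U$ be a cyclic $\Gamma$-module.
\begin{enumerate}
\item If $U=\Gamma m+U'$ for a submodule $U'$, then $m+y$ generates $U$ for some $y\in U'$.
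\item For all $m,y\in U$, the set of $\alpha\in F$ for which $m+\alpha y$ generates $U$ is empty or cofinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U$ as a quotient of $\Gamma$, lift $m$ to $a\in\Gamma$, and let $\mathfrak b$ be the preimage of $U'$. Since $\Gamma a+\mathfrak b=\Gamma$ and $\Gamma$ is semilocal, the coset $a+\mathfrak b$ contains a unit \cite{Bass1}. This proves (1). The condition in (2) says that a matrix depending linearly on $\alpha$ has rank $\dim_F U$.
\end{proof}

\section{Modules over the group algebra of $B(n)$.}\label{Section Fields}

In this section $k$ is $\Q$ or $\F_p$, and ``finite dimensional'' means over $k$. Let $A=\{x^r: r\in\Z[1/n]\}$ be the normal closure of $x$ in $G$. Set $B=k[A]$ and
\[\Lambda=k[G]=\bigoplus_{j\in\Z}Bt^j,\qquad tb=\varphi(b)t,\qquad \varphi(x^r)=x^{nr}.\]
The ring $B$ is the increasing union of the principal ideal domains $k[x^{\pm 1/n^j}]$. It is thus a B\'ezout domain, and its finitely generated torsion-free modules are free. Let $K$ be its field of fractions, and let $D=K\otimes_B\Lambda$ be the skew Laurent polynomial ring over $K$.

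The \emph{rank} of a left $\Lambda$-module $V$ is $\dim_K K\otimes_BV$, and $V$ is \emph{torsion} if its rank is zero. The module $\Lambda/\Lambda r$ has finite rank if $r\neq0$. Conversely, each element of a module of finite rank is killed by a non-zero element of $\Lambda$.

\subsection{Periodic ideals}
An ideal $\fm\subset B$ is \emph{invariant} if it is non-zero and $\varphi(\fm)=\fm$. In this case $\fm V$ is a submodule of $V$. A maximal ideal of $B$ is \emph{periodic} if its $\varphi$-orbit is finite, and the intersection of that orbit is then called an \emph{orbit ideal}.

\begin{lemma}\label{Lemma Periodic}
Let $b,s\in B$ be non-zero.
\begin{enumerate}
\item Invariant ideals have finite codimension. Hence each of them contains a product of orbit ideals.
\item The element $b$ lies in finitely many periodic ideals. If $k=\Q$ and $\Omega\subset A$ is finite, then only finitely many periodic ideals contain a non-zero element supported in $\Omega$.
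\item A maximal ideal that contains $\varphi^j(b)$ for infinitely many $j<0$ is periodic.
\item There is an invariant ideal $\fm$ each of whose elements lies in $Bb+B\varphi^{-J}(s)$ for all sufficiently large $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
After applying a power of $\varphi$, we may assume that $b,s\in k[x^{\pm1}]$.

(1) An invariant ideal that contains $b$ also contains $b(x^{1/n^j})$ for each $j$. The images of the rings $k[x^{\pm1/n^j}]$ in the quotient therefore have bounded dimension. The maximal ideals above the invariant ideal are then finite in number, and $\varphi$ permutes them.

(2) and (3). A maximal ideal is the kernel of a homomorphism $B\to\bar k$. Such a homomorphism is described by the images $\omega_j$ of $x^{n^j}$, $j\in\Z$, which satisfy $\omega_{j+1}=\omega_j^n$. If the ideal is periodic, its residue field is a finite extension of $k$ by (1). A power of $\varphi$ acts trivially on that field, so the sequence $(\omega_j)$ is periodic. The converse is clear. A periodic sequence consists of roots of unity and is determined by any one of its terms. Since there are finitely many roots of unity of bounded degree over $\Q$, we obtain (2). In (3), one root of $b$ occurs as $\omega_j$ for arbitrarily negative $j$, which forces the sequence to be periodic.

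(4) Put $z=x^{1/n^J}$. The ideal $Bb+B\varphi^{-J}(s)$ contains the greatest common divisor $g$ of $b(z^{n^J})$ and $s(z)$ in $k[z^{\pm1}]$. If a root $\omega$ of $s$ is not a root of unity, then the powers $\omega^{n^J}$ are distinct, so $b(\omega^{n^J})\neq0$ for large $J$. Hence there are $\mu,e\geq1$, independent of $J$, such that $g$ divides $(z^\mu-1)^e$ for large $J$. Set $\beta_j=(x^{\mu/n^j}-1)^e$. Since $\beta_{j+1}$ divides $\beta_j$, the ideal $\fm=\bigcup_jB\beta_j$ is as required.
\end{proof}

The proof also shows that $x$ has finite order modulo any finite intersection of orbit ideals.

\begin{definition}
A $\Lambda$-module $V$ is \emph{periodically finite} if $V/\fm V$ is finite dimensional for every orbit ideal $\fm$.
\end{definition}

By Lemma \ref{Lemma Periodic} (1), the same then holds for every invariant ideal.

\begin{remark}\label{Remark Extreme}
Suppose that $rv=0$ with $0\neq r\in\Lambda$. Let $\fp$ be a periodic ideal such that no ideal in its orbit contains the lowest or the highest coefficient of $r$. The relations $t^jrv=0$ show that $(\Lambda v)_\fp$ is finitely generated over $B_\fp$, and that it vanishes if $r\in B$. Consequently, if $V$ is finitely generated of finite rank, then $V/\fm V$ is finite dimensional for almost all orbit ideals $\fm$. If $V$ is also torsion, then $V=\fm V$ for almost all of them.
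\end{remark}

\subsection{General position}
Let $V$ be a finitely generated submodule of a cyclic $\Lambda$-module $M$, and let $\fm$ be a finite intersection of orbit ideals. We say that $w\in V$ is
\begin{itemize}
\item \emph{generic at $\fm$} if $V/(\Lambda w+\fm V)$ is finite dimensional;
\item \emph{basic at $\fm$} if every maximal submodule of $M$ that contains $w$ and $\fm M$ contains $V$.
\end{itemize}
Both conditions depend only on the class of $w$ modulo $\fm V$, and both can be checked on one orbit ideal at a time. Both hold if $V=\Lambda w+\fm V$.

\begin{lemma}\label{Lemma Position}
Let $N\subset V$ be an additive subgroup that is stable under multiplication by $A$ and by $t$, and suppose that $V=\Lambda m+\Lambda N$.
\begin{enumerate}
\item There is $\nu\in N$ such that $m+\nu$ is generic at $\fm$. For all $w,y\in V$, the set of $\alpha\in k$ for which $w+\alpha y$ is generic at $\fm$ is empty or cofinite.
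\item If $V/\fm V$ is finite dimensional, then the same statements hold with ``basic'' in place of ``generic''.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\ell\geq1$ such that $\varphi^\ell$ is trivial on $B/\fm$. Then $z=t^\ell$ is central in $\Lambda/\fm\Lambda$. Let $\Gamma$ and $U$ be obtained from $\Lambda/\fm\Lambda$ and $V/\fm V$ by extending scalars from $k[z^{\pm1}]$ to $F=k(z)$. An element is generic at $\fm$ if and only if it generates $U$.

We claim that $U$ is cyclic. It is enough to consider an orbit ideal $\fm$. In that case $\Lambda/\fm\Lambda$ is a matrix ring over a domain, so $\Gamma$ is a simple algebra of dimension $\ell\dim_kB/\fm$ over $F$. Write
\[W_L=\bigoplus_{|j|\leq L}Bt^j.\]
The module $V$ is a quotient of a left ideal generated by finitely many elements $a_i$, which lie in some $W_c$. The $B$-module $\sum_iW_La_i\subset W_{L+c}$ is finitely generated and torsion-free, hence free of rank at most $2L+2c+1$. Its image in $V/\fm V$ thus has dimension at most $(2L+2c+1)\dim_kB/\fm$. That dimension is also at least $(2L/\ell)\dim_FU-O(1)$. Letting $L\to\infty$ gives $\dim_FU\leq\dim_F\Gamma$, and the claim follows.

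The $F$-span of $N$ is a submodule of $U$, and each of its elements is a scalar multiple of an element of $N$. Lemma \ref{Lemma Bass} yields $\nu_0\in N$ such that $m+\alpha\nu_0$ generates $U$ for almost all $\alpha\in F$. Take $\nu=z^j\nu_0$ for a suitable $j\geq0$. The second statement follows from Lemma \ref{Lemma Bass} (2).

(2) Let $\fn\supset\fm\Lambda$ be the intersection of the annihilators of the simple quotients of $V/\fm V$. The algebra $\Lambda/\fn$ is finite dimensional and semisimple. A maximal submodule of $M$ that contains $\fm M$ but not $V$ contains $\fn M$. Hence $w$ is basic at $\fm$ if and only if it generates the image $U$ of $V$ in the semisimple module $M/\fn M$. The module $U$ is cyclic, being a summand of a cyclic module. The $k$-span of $N$ in $U$ is a submodule, since $t^{-1}$ acts as a polynomial in $t$. Lemma \ref{Lemma Bass} applies again; when $k=\Q$ we choose the scalar to be an integer.
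\end{proof}

\begin{lemma}\label{Lemma Radical}
If $V/\Lambda w$ is finite dimensional and $w$ is basic at every orbit ideal, then every maximal submodule of $M$ that contains $w$ contains $V$.
\end{lemma}

\begin{proof}
Otherwise the corresponding simple quotient of $M$ is a quotient of $V/\Lambda w$, so it is finite dimensional. Its annihilator in $B$ is invariant and contains a product of orbit ideals. By simplicity it contains one of them, and $w$ is not basic at that ideal.
\end{proof}

The next statement is a version of the cyclic vector lemma for difference modules.

\begin{lemma}\label{Lemma Cyclic}
Let $m,\nu$ be elements of a $D$-module of finite dimension over $K$. If the integer $L$ is sufficiently large, then $m+\alpha x^L\nu$ generates $Dm+D\nu$ for every non-zero $\alpha\in k$.
\end{lemma}

\begin{proof}
Let $d=\dim_K(Dm+D\nu)$, fix a basis of this space, and set $\Delta(w)=\det(w,tw,\dots,t^{d-1}w)$. By multilinearity,
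\begin{equation}\label{Expansion}
\Delta(m+\alpha x^L\nu)=\sum_{I\subset\{0,\dots,d-1\}}\alpha^{|I|}x^{Ln_I}\delta_I,\qquad n_I=\sum_{j\in I}n^j.
\end{equation}
Here $\delta_I$ is the determinant whose $j$-th column is $t^j\nu$ if $j\in I$ and $t^jm$ otherwise. The integers $n_I$ are distinct because $|n|\geq2$. After clearing denominators, the summands therefore have disjoint supports in $A$ for large $L$. Finally, $\delta_I\neq0$ for $I=\{d_0,\dots,d-1\}$ with $d_0=\dim_KDm$, since any $d-d_0$ consecutive vectors $t^j\nu$ form a basis of the cyclic module $(Dm+D\nu)/Dm$.
\end{proof}

\subsection{Reduction to finite dimensional modules}

\begin{lemma}\label{Lemma Submodule}
If $V$ is finitely generated and periodically finite, then $\Lambda\nu$ is periodically finite for every $\nu\in V$.
\end{lemma}

\begin{proof}
Let $\fm$ be an orbit ideal, and let $v$ be a column of $g$ generators of $V$. There is a non-zero $f\in k[t]$ that kills $V/\fm V$. Hence $\rho v=0$ for a $g\times g$ matrix $\rho$ over $\Lambda$ that is congruent to $f\cdot\mathrm{Id}$ modulo $\fm\Lambda$. Write $\nu=uv$ for a row $u$, and choose $c$ such that the entries of $u$ and $\rho$ lie in $W_c$. Consider the $B$-linear map
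\[W_L\oplus W_L^{\,g}\longrightarrow W_{L+c}^{\,g},\qquad (r,r')\longmapsto ru-r'\rho.\]
Its image is free. Its kernel $Z$ is therefore a free direct summand, of rank at least $2L+1-2cg$.

For $(r,r')\in Z$ we have $r\nu=0$ and $ru\equiv r'f$ modulo $\fm\Lambda$. Right multiplication by $f$ is injective on $\Lambda/\fm\Lambda$, so the first coordinate embeds $Z/\fm Z$ in $W_L/\fm W_L$. It follows that the image of $W_L$ in $\Lambda\nu/\fm\Lambda\nu$ has dimension at most $2cg\dim_kB/\fm$. This bound is independent of $L$.
\end{proof}

\begin{proposition}\label{Proposition Contraction}
Let $V$ be a finitely generated, periodically finite module of finite rank. Let $m,\nu\in V$ and $0\neq\zeta\in B$. If $J$ is sufficiently large, then for every unit $u\in B$ the module
\[T=(\Lambda m+\Lambda\nu)\big/\Lambda(m+u\zeta t^J\nu)\]
is finite dimensional in each of the following cases.
\begin{enumerate}
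\item $V$ is torsion.
\item $k=\Q$ and $T$ is torsion.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof we write elements of $\Lambda$ as $\sum_jt^jc_j$ with $c_j\in B$, and the leading coefficient is the non-zero $c_j$ of highest index. Choose non-zero $r,r'\in\Lambda$ with $r\nu=0=r'm$. In case (1) we choose them in $B$. Let $b$ and $s$ be their leading coefficients.

The module $T$ is generated by the class $\bar\nu$ of $\nu$. This class is killed by $r$ and by $r'u\zeta t^J$, whose leading coefficients generate the ideal
\[\mathfrak l_J=Bb+B\varphi^{-J}(s\zeta).\]
Let $\fm$ be given by Lemma \ref{Lemma Periodic} (4) for $b$ and $s\zeta$. By Lemma \ref{Lemma Submodule} there is a relation
\begin{equation}\label{Relation}
f\nu=\sum_it^ic_i\nu,\qquad f\in 1+t^{-1}k[t^{-1}],\qquad c_i\in\fm,
\end{equation}
which does not depend on $J$ or $u$. Take $J$ so large that $\mathfrak l_J$ contains all the $c_i$ and all the $\varphi^i(c_i)$.

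In case (1), the ideal $\mathfrak l_J$ kills $\bar\nu$, so $f\bar\nu=0$. Thus $T$ is a finitely generated torsion $B$-module. Its annihilator in $B$ is invariant, and $T$ is finite dimensional by Lemma \ref{Lemma Periodic} (1).

In case (2), choose a non-zero $b'\in B$ with $b'\bar\nu=0$. We claim that $T=\fp T$ for every maximal ideal $\fp$ that is not periodic. Suppose otherwise. The element $t^j\bar\nu$ is killed by $\varphi^j(b')$, so it lies in $\fp T$ for $j\ll0$ by Lemma \ref{Lemma Periodic} (3). After replacing $\fp$ by a translate, we have $t^j\bar\nu\in\fp T$ for all $j<0$ and $\bar\nu\notin\fp T$. Shifting a relation to have top degree zero shows that $\fp$ contains the leading coefficient of every element that kills $\bar\nu$. Hence $\mathfrak l_J\subset\fp$. But now (\ref{Relation}) gives $\bar\nu\in\fp T$, a contradiction.

Since the $n$-th power map is unramified in characteristic zero, the localizations of $B$ at maximal ideals are discrete valuation rings. For the same reason, the valuations of the elements $\varphi^j(b')$ in them are bounded by a single integer $e$. Thus $\fp^eT_\fp=0$ for all $\fp$. By the claim and Remark \ref{Remark Extreme}, $T_\fp=0$ outside finitely many periodic orbits. It follows that $T$ is killed by an invariant ideal. Being a quotient of $\Lambda\nu$, it is finite dimensional by Lemma \ref{Lemma Submodule}.
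\end{proof}

\section{The absolute stable rank of the integral group ring.}\label{Section Rank}

For $R$-modules $V\subset M$ and a prime field $k$, we write $M_k=k\otimes M$ and denote by $V_k$ the image of $k\otimes V$ in $M_k$. We abbreviate $V_{\F_p}$ to $V_p$. Notice that $V_\Q=\Q\otimes V$. The symbol $\Lambda$ refers to the field under consideration.

Given four elements of $R$, we modify the first three in turn. The first two will take care of characteristic zero and of almost all primes, and the third of the remaining primes.

\subsection{The first two elements}

\begin{proposition}\label{Proposition First}
Let $\fa=Ra_1+\dots+Ra_4$ be a non-zero left ideal. There is $m_1\in a_1+\sum_{i>1}Ra_i$ such that, for $V=\fa/Rm_1\subset M=R/Rm_1$, every $V_k$ has finite rank and $V_\Q$ is periodically finite.
\end{proposition}

\begin{proof}
Let $m=a_1+t^Ja_2+t^{2J}a_3+t^{3J}a_4$, with $J$ so large that the summands have disjoint supports. Let $N$ be the $\Z[A]$-span of the $t^ja_i$ with $i>1$ and $j\geq j_0$. We choose $j_0$ so that all powers of $t$ occurring in $N$ exceed those occurring in $m$. If an element $m_1\in m+N$ vanishes in $k[G]$, then so does $\fa$. Hence every $V_k$ has finite rank for any such $m_1$.

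We now work with the submodule $\fa_\Q$ of $\Q[G]$. By Remark \ref{Remark Extreme}, $m$ is generic at almost all orbit ideals. Lemma \ref{Lemma Position} gives $\nu\in N$ such that $m+\nu$ is generic at the others. Thus, for each orbit ideal, $m+\alpha\nu$ is generic at it for almost all $\alpha\in\Q$.

For $\alpha\neq0$, the extreme coefficients of $m+\alpha\nu$ are independent of $\alpha$ up to scalars. Suppose that the orbit of a periodic ideal $\fp$ avoids them. Then $(\Lambda/\Lambda(m+\alpha\nu))_\fp$ is finitely generated over the discrete valuation ring $B_\fp$, and so are its submodules. Hence $m+\alpha\nu$ is generic at this orbit ideal. Only finitely many orbit ideals remain, and we can take $m_1=m+\alpha\nu$ for a suitable integer $\alpha$.
\end{proof}

\begin{proposition}\label{Proposition Second}
Let $V=Rm+Rv_1+Rv_2$ be a submodule of a cyclic $R$-module $M$. Suppose that every $V_k$ has finite rank and that $V_\Q$ is periodically finite. There is $w\in m+Rv_1+Rv_2$ with the following properties.
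\begin{enumerate}
\item $V_p/\Lambda w$ is torsion and periodically finite for every prime $p$.
\item $V_\Q/\Lambda w$ is finite dimensional, and every maximal submodule of $M_\Q$ that contains $w$ contains $V_\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a finite dimensional quotient over $\Q$.} Let $w\in m+Rv_1+Rv_2$. Choose $J$ large, and then $L$ large. By Lemma \ref{Lemma Cyclic} and Proposition \ref{Proposition Contraction} (2), for every non-zero integer $\alpha$ the element $w'=w+\alpha x^Lt^Jv_1$ generates a submodule of finite codimension in $\Lambda w+\Lambda v_1\subset V_\Q$. Repeating this with $w'$ and $v_2$ gives an element that generates a submodule of finite codimension in $V_\Q$. We apply this procedure to $m$, and assume from now on that $V_\Q/\Lambda m$ is finite dimensional.

\emph{Step 2: perturbations that keep (1) for almost all primes.} There are $f\in\Z[t]$ with $f(0)\neq0$ and $u_i\in R$ such that $fv_i=u_im$ for $i=1,2$. Let $N_j$ be the $\Z[A]$-span of the $t^hv_i$ with $h\geq j$. Fix $j_0$ with $u_iN_{j_0}\subset N_1$ for $i=1,2$, and set $N=N_{j_0}$.

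Let $w\in m+N$. In $V/Rw$ we have $f(0)v_i\in N_1$. Suppose that $p\nmid f(0)$ and that $\fm$ is an orbit ideal over $\F_p$. The image of $N_0$ in $V_p/(\Lambda w+\fm V_p)$ is then a finitely generated $\F_p[t]$-module on which $t$ is surjective. It is therefore finite dimensional and equal to the whole quotient. So $V_p/\Lambda w$ is periodically finite.

Let $d$ be the rank of $V_\Q$. The elements $m,tm,\dots,t^{d-1}m$ form a basis of $K\otimes_BV_\Q$. Choose a non-zero $b\in\Z[A]$ that multiplies $v_1,v_2,t^{-1}m$ and $t^dm$ into their $\Z[A]$-span in $V$. Let $C$ be obtained from $\Z[A]$ by inverting all the $\varphi^j(b)$. The same elements form a $C$-basis of $C\otimes_{\Z[A]}V$, and in this basis we set
\[\Delta(w)=\det(w,tw,\dots,t^{d-1}w)\in C.\]
Let $\Sigma$ be the finite set of primes that divide $f(0)b$ in $\Z[A]$. Call $w$ \emph{admissible} if $w\in m+N$ and $\Delta(w)$ is non-zero modulo every prime $p\notin\Sigma$. An admissible element satisfies (1) for all $p\notin\Sigma$.

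The element $m$ is admissible, since $\Delta(m)=1$. If $w$ is admissible, $\nu\in N$, and $L$ is sufficiently large, then $w+\alpha x^L\nu$ is admissible for \emph{all} $\alpha\in\Z$. To see this, clear denominators in the expansion (\ref{Expansion}) by a product of elements $\varphi^j(b)$. The term coming from $\Delta(w)$ then has support disjoint from those of the other terms. Every perturbation below is of this form.

\emph{Step 3: the primes in $\Sigma$.} We start with $w=m$ and treat the primes $p\in\Sigma$ one at a time. Choose an integer $\alpha\equiv1$ modulo $p$ that is divisible by the other primes in $\Sigma$, so that they are not affected. Let $\fm$ be the intersection of the finitely many orbit ideals $\fm'$ over $\F_p$ for which $V_p/\fm'V_p$ is infinite dimensional.

By Lemma \ref{Lemma Position} (1), there is $\nu\in N$ such that $w+\nu$ is generic at $\fm$. Add $\alpha x^L\nu$ to $w$, where $L$ is large and $x^L\equiv1$ modulo $\fm$. Now $V_p/\Lambda w$ is periodically finite. Next choose $\zeta\in\Z[A]$ that reduces to a non-zero element of $\fm$, and add $\alpha x^{L_i}\zeta t^{j_0}v_i$ to $w$ for $i=1,2$ in turn, with $L_i$ large. This does not change $w$ modulo $\fm V_p$, and it makes $V_p/\Lambda w$ torsion by Lemma \ref{Lemma Cyclic}.

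We obtain an admissible $w$ that satisfies (1) for all primes. From now on $\alpha$ is divisible by every prime in $\Sigma$, so (1) is preserved.

\emph{Step 4: basic elements over $\Q$.} We use the following observation.

\smallskip
\noindent$(\ast)$ Let $w$ be admissible and $y\in V$. Suppose that, for each orbit ideal over $\Q$, some $w+\alpha y$ with $\alpha\in\Q$ is basic at it. Then, for almost all $\alpha$, the element $w+\alpha y$ is basic at all of them.
\smallskip

Indeed, after multiplication by a fixed product of elements $\varphi^j(b)$, the determinant $\Delta(w+\alpha y)$ is an element of $\Q[A]$ supported in a finite set that does not depend on $\alpha$. It is non-zero for almost all $\alpha$. If an orbit avoids both this element and $b$, then $w+\alpha y$ generates $V_\Q$ modulo the orbit ideal. By Lemma \ref{Lemma Periodic} (2), this leaves a finite set of orbit ideals independent of $\alpha$, and Lemma \ref{Lemma Position} (2) applies to each of them. This proves $(\ast)$.

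The same argument shows that our $w$ is basic at almost all orbit ideals. Let $\fm$ be the intersection of the others. Choose $\nu\in N$ such that $w+\nu$ is basic at $\fm$, and a large $L$ with $x^L\equiv1$ modulo $\fm$. By $(\ast)$ with $y=x^L\nu$, we may assume that $w$ is basic at every orbit ideal.

Finally, apply the procedure of Step 1 to $w$, with $J\geq j_0$ and with $L$ large enough to preserve admissibility. At each of its two stages, the hypothesis of $(\ast)$ holds with $\alpha=0$. We can thus choose $\alpha\neq0$ so that the new element is still basic at every orbit ideal. Property (2) follows from Lemma \ref{Lemma Radical}.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{Theorem Upper}
$\asr(R)\leq3$.
\end{theorem}

\begin{proof}
Let $a_1,\dots,a_4\in R$ generate the left ideal $\fa$, which we may assume to be non-zero. Choose $m_1$ by Proposition \ref{Proposition First}, and then $m_2\in a_2+Ra_3+Ra_4$ by Proposition \ref{Proposition Second}. Set
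\[M=R/(Rm_1+Rm_2),\qquad V=\fa/(Rm_1+Rm_2).\]
The module $V$ is generated by the classes of $a_3$ and $a_4$. The space $V_\Q$ is finite dimensional and lies in every maximal submodule of $M_\Q$.

We claim that $V_p$ lies in every maximal submodule of $M_p$ for almost all $p$. Take a finite subset of $V$ that contains the generators and spans $V_\Q$. After inverting a suitable integer $c$, its span is stable under $x^{\pm1}$ and $t^{\pm1}$. So $V[1/c]$ is finitely generated over $\Z[1/c]$, and after enlarging $c$ it embeds in $V_\Q$. Let $\fn\subset R$ be the ideal of elements that map into the Jacobson radical of the image of $\Q[G]$ in $\mathrm{End}_\Q(V_\Q)$. It acts nilpotently on $V[1/c]$. The module $M_\Q/\fn M_\Q$ is semisimple, so $V_\Q\subset\fn M_\Q$. Enlarging $c$ again, we have $V[1/c]\subset\fn M[1/c]$.

Let $p\nmid c$, and suppose that $V_p$ maps onto a simple quotient $T$ of $M_p$. Then $\fn$ acts nilpotently on $T$, so $\fn T=0$. But $V_p$ maps into $\fn T$. This contradiction proves the claim.

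Let $p$ be one of the remaining primes. The module $V_p$ is torsion and periodically finite. Let $\fm$ be the intersection of the finitely many orbit ideals $\fm'$ with $V_p\neq\fm'V_p$. By Lemma \ref{Lemma Position} (2), some $a_3+\tau a_4$ is basic at $\fm$. Choose a non-zero $\zeta\in\fm$ and set $\tau_p=\tau+\zeta t^J$ with $J$ large. Then $a_3+\tau_pa_4$ is basic at every orbit ideal, and it generates a submodule of finite codimension in $V_p$ by Proposition \ref{Proposition Contraction} (1). By Lemma \ref{Lemma Radical}, every maximal submodule of $M_p$ that contains it contains $V_p$.

By the Chinese remainder theorem there is $\tau_3\in R$ that reduces to $\tau_p$ for each of these primes. Set $m_3=a_3+\tau_3a_4$. Every simple $R$-module is a vector space over a prime field. Hence every maximal left ideal that contains $m_1,m_2,m_3$ contains $\fa$. Subtracting multiples of later elements from earlier ones shows that $m_1,m_2,m_3$ generate the same left ideal as three elements of the form $a_i+\tau_ia_4$.
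\end{proof}

\subsection{The lower bound}
The next proof follows the method that Grunewald-Mennicke-Vaserstein \cite{GMV} use for the polynomial ring over $\Z$.

\begin{proposition}\label{Proposition Lower}
$\sr(R)\geq3$.
\end{proposition}

\begin{proof}
Suppose otherwise. Then the quotient $R_0=\Z[t^{\pm1}]$ of $R$ has stable rank at most two, so unimodular pairs lift to $R_0$ from any of its quotient rings.

Let $u$ be a root of $z^4+z+1$, and let $\mathcal O$ be the ring of integers of $\Q(u)$. This field is totally imaginary and has no intermediate subfields, and $u$ is a unit of infinite order. By Bass-Milnor-Serre \cite{BMS}, there is a non-zero ideal $\fq\subset\mathcal O$ with $SK_1(\mathcal O,\fq)\neq0$. Moreover, for every non-zero ideal $\fq'\subset\fq$, each element of this group is the Mennicke symbol of a unimodular pair congruent to $(1,0)$ modulo $\fq'$.

Let $\varepsilon$ be a positive power of $u$ with $\varepsilon\equiv1$ modulo $\fq$. The ring $\Z[\varepsilon^{\pm1}]$ has finite index in $\mathcal O$. Hence the image of the homomorphism $R_0\to\Z\times\mathcal O$, $t\mapsto(1,\varepsilon)$, contains $0\times\fq'$ for some non-zero ideal $\fq'\subset\fq$.

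Choose a unimodular pair $(a,b)\equiv(1,0)$ modulo $\fq'$ with non-trivial symbol in $SK_1(\mathcal O,\fq)$. The pair $((1,a),(0,b))$ is unimodular in the image of $R_0$. It lifts to a unimodular pair in $R_0$ that is congruent to $(1,0)$ modulo $t-1$. The symbol of $(a,b)$ thus comes from $SK_1(R_0,(t-1))$. This group is trivial, because $R_0\to\Z$ splits and $SK_1(R_0)=0$. We have reached a contradiction.
\end{proof}

\section{Cancellation of hermitian forms.}\label{Section Forms}

Give $R$ the involution $\bar g=g^{-1}$. In this section forms are defined on right modules, with $\lambda(ua,vb)=\bar a\lambda(u,v)b$. A hyperbolic pair consists of isotropic vectors $u,v$ with $\lambda(u,v)=1$, and $H$ denotes the plane that they span. The argument below is of the standard kind \cite{Bass2, MKV}. We include it because we need odd forms, and one plane fewer than in the version used in \cite[Section 7]{CS}.

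\begin{proposition}\label{Proposition Cancellation}
Let $U=U_0\oplus H^3$ and $U'$ be hermitian forms over $R$. If $U\oplus H^r\cong U'\oplus H^r$ for some $r$, then $U\cong U'$.
\end{proposition}

\begin{proof}
By induction on $r$, it suffices to show that the isometry group of $U_0\oplus H^4$ is transitive on hyperbolic pairs for every $U_0$. Let $e_i,f_i$, $1\leq i\leq4$, be the standard pairs, and let $(u,v)$ be any other. Write
\[u=u_0+\sum_i(e_ia_i+f_ib_i),\qquad u_0\in U_0,\]
and let $v_0$ be the component of $v$ in $U_0$.

We use three kinds of isometries. For $i\neq j$ and $\tau\in R$, the first two are given in coordinates by
\begin{align}
a_i&\mapsto a_i+\tau a_j,& b_j&\mapsto b_j-\bar\tau b_i;\label{Move 1}\\
a_i&\mapsto a_i+\tau b_j,& a_j&\mapsto a_j-\bar\tau b_i.\label{Move 2}
\end{align}
The third is the Eichler transformation
\[E(e,w,c)\colon z\mapsto z+e\lambda(w,z)-w\lambda(e,z)-ec\lambda(e,z),\]
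which is defined when $\lambda(e,e)=\lambda(e,w)=0$ and $\lambda(w,w)=c+\bar c$.

Since $\lambda(v,u)=1$, the elements $a_i,b_i$ and $h=\lambda(v_0,u_0)$ form a unimodular tuple. Since $v$ is isotropic, $\lambda(v_0,v_0)$ has the form $c+\bar c$. Hence $E(e_i,v_0\bar\tau,\tau c\bar\tau)$ is defined for every $\tau$. It fixes the $b_j$. Modulo $\sum_jRb_j$, it adds $\tau h$ to $a_i$ and fixes $h$ and the other $a_j$. Applying Theorem \ref{Theorem Upper} to $(a_1,a_2,a_3,h)$, we may assume that the $a_i$ and $b_i$ alone form a unimodular tuple.

The moves (\ref{Move 1}) preserve the left ideal $\fa=\sum_iRa_i$, and they realize every elementary operation on the $b_i$. By Theorem \ref{Theorem Upper} we may arrange that $\fa+Rb_1+Rb_2+Rb_3=R$. We can then arrange that $b_4\equiv1$ modulo $\fa$, and then that $b_1,b_2,b_3\in\fa$.

Next use (\ref{Move 1}) to add multiples of $a_4$ to $a_1,a_2,a_3$, so that every maximal left ideal containing these three elements contains $\fa$. This changes $b_4$ by an element of $\fa$. Hence $(a_1,a_2,a_3,b_4)$ is unimodular. By Theorem \ref{Theorem Upper} and (\ref{Move 2}) we make $(a_1,a_2,a_3)$ unimodular, and by (\ref{Move 1}) we make $a_4=1$.

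Now $u=e_4+w+f_4b_4$, where $w$ is orthogonal to $e_4$ and $f_4$, and $\lambda(w,w)=-b_4-\bar b_4$. So $u$ is the image of $e_4$ under $E(f_4,-w,-b_4)$, and we may assume that $u=e_4$. In the same way, $v$ is then the image of $f_4$ under a transformation $E(e_4,w',c')$, which fixes $e_4$.
\end{proof}

\section{A small 4-manifold with non-trivial Arf invariant.}\label{Section Arf}

\begin{proposition}\label{Proposition Arf}
For odd $n$, there is a closed smooth spin 4-manifold $Y_1$ with $\pi_1(Y_1)\cong G$, $\chi(Y_1)=2$, $\sigma(Y_1)=0$ and $\Arf(Y_1)=1$.
\end{proposition}

\begin{proof}
Let $\ell$ and $\mu$ be a longitude and a meridian of $S^1\times D^2$. Let $E$ be the complement of an open tubular neighbourhood of an interior curve parallel to $|n|\ell+\mu$. On the inner boundary torus, let $\mu'$ be the meridian and let $\ell'$ be the longitude that cobounds an annulus with $|n|\ell+\mu$. The projection $E\to S^1$ is a fibration. Its fiber is a planar surface bounded by $\mu$ and $|n|$ copies of $\mu'$.

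A spin structure on $E$ gives a quadratic form $q$ on the mod 2 homology of each boundary torus. It takes the value one on a simple curve precisely when the induced spin structure on that curve is non-bounding. Since $n$ is odd, $\mu$ is non-zero in $H_1(E;\Z/2)$, so we can choose a spin structure with $q(\mu)=1$. The planar fiber gives $q(\mu')=1$. The annulus gives
\[q(\ell')=q(\ell+\mu)=q(\ell)+q(\mu)+1=q(\ell).\]

Give $E\times S^1$ the product spin structure that is non-bounding on the new circle $s$. Identify its two boundary 3-tori by
\[(\ell,\mu,s)\longmapsto(\pm\ell',s,\pm\mu').\]
The first sign is that of $n$, and the second is chosen so that the resulting closed 4-manifold $Z$ is oriented. The spin structures agree on the three coordinate circles, so $Z$ is spin. Its Euler characteristic is zero.

Killing $\mu'$ in $\pi_1(E)$ leaves the infinite cyclic group generated by $\ell$, in which $\mu=1$ and $\ell'=\ell^{|n|}$. In $\pi_1(Z)$ it also kills $s$, which is conjugate to $\mu$. The quotient of $\pi_1(Z)$ by the normal closure of $\mu'$ is therefore $G$. Let $Y_1$ be the result of surgery on $\mu'$, with the framing compatible with the spin structure. Then $\pi_1(Y_1)\cong G$ and $\chi(Y_1)=2$. The form $\lambda_{Y_1}$ is even of rank two, so $\sigma(Y_1)=0$.

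The complex $BG$ is the mapping torus of a map $S^1\to S^1$ of degree $n$. The projection $E\times S^1\to E\to S^1$ extends over a collar of the gluing 3-torus to a map $Z\to BG$ that induces the quotient homomorphism above. The preimage of a point of the 2-cell is the torus $\mu\times s$, whose Arf invariant is one. The trace of the surgery is a spin bordism over $BG$, so $\Arf(Y_1)=1$.
\end{proof}

\section{Proofs of Theorem \ref{Theorem Main} and Theorem \ref{Theorem Rank}.}\label{Section Proof}

\begin{proof}[Proof of Theorem \ref{Theorem Rank}]
We have $3\leq\sr(R)\leq\asr(R)\leq3$ by Proposition \ref{Proposition Lower} and Theorem \ref{Theorem Upper}. The statement about stably free modules follows from Bass's cancellation theorem \cite{Bass1}.

For the second item, equality of the Euler characteristics means that $X$ and $X'$ become homeomorphic after the same number $r$ of stabilizations. Use such a homeomorphism to identify their fundamental groups. Then $\lambda_X\oplus H^r\cong\lambda_{X'}\oplus H^r$, and Proposition \ref{Proposition Cancellation} gives $\lambda_X\cong\lambda_{X'}$. The type and the Kirby-Siebenmann invariant are unchanged by stabilization, so Theorem \ref{Theorem HKT} applies.
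\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem Main}]
For odd $n$, let $Y_i'$ be the 4-manifold of type (III) with the same reduced form as $Y_i$. Let $X$ satisfy either of the two hypotheses in the statement, and put $i=\Arf(X)\in\{0,1\}$.

Suppose first that $X$ has type (I) or (II). By Freedman's classification \cite{FQ} and the classification of indefinite unimodular forms, there is a unique closed simply connected 4-manifold $P$ with
\[b_2(P)=\chi(X)-2i,\qquad\sigma(P)=\sigma(X),\]
and with the same type and Kirby-Siebenmann invariant as $X$. Our hypotheses give $b_2^\pm(P)\geq3$ and exclude the odd form with $b_2^+=b_2^-=3$. Thus $P$ has $\#_3(S^2\times S^2)$ as a connected summand.

The 4-manifolds $X$ and $Y_i\cs P$ have the same Euler characteristic and the same bordism invariants, so they are stably homeomorphic. By Theorem \ref{Theorem Rank}, they are homeomorphic.

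If $X$ has type (III), apply this to the 4-manifold of type (II) with the same reduced form. We obtain $\lambda_X\cong\lambda_{Y_i\cs P}\cong\lambda_{Y_i'\cs P}$ with $P$ spin. Since $Y_i'\cs P$ has type (III), it is homeomorphic to $X$ by Theorem \ref{Theorem HKT}.

This proves the first item. Both summands are determined by the listed invariants, which proves the second.

If $\Arf(X)=0$, then $\lambda_X$ is extended from the intersection form of $P$. Conversely, suppose that $\lambda_X$ is extended from the integers. If it is odd, then $\Arf(X)=0$ by definition. If it is even, then Theorem \ref{Theorem HKT} shows that the 4-manifold of type (II) realizing it is a connected sum of $Y_0$ and a simply connected 4-manifold. Hence $\Arf(X)=0$, and the third item follows.
\end{proof}

\end{document}
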